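\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Backward orbits and the Berger-Wang formula]{Backward orbits and the Berger-Wang formula on polyhedral cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Berger-Wang formula of Lins and Peperko for bounded, equicontinuous families of order-preserving, homogeneous maps on polyhedral cones. The proof constructs a bounded backward orbit and observes that infinitely many of its points have the same support. The same orbit yields a sharper form of the formula.
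\end{abstract}

\maketitle

The joint spectral radius of a set of matrices, which goes back to Rota and Strang \cite{RS}, is the growth rate of the norms of long products. Using spectral radii in place of norms gives the generalized spectral radius of Daubechies and Lagarias \cite{DL}. Berger and Wang \cite{BW} showed that the two rates agree for bounded sets. Elsner \cite{Elsner} reproved this by reducing to a bounded semigroup and then finding a nearly recurrent vector with the pigeonhole principle. Short proofs for nonnegative matrices can be found in \cite{MP,Bui}.

Deidda, Guglielmi, and Tudisco \cite{DGT} studied both radii for order-preserving, homogeneous maps on cones, and obtained equality under a hypothesis on interior eigenvectors. Lins and Peperko \cite[Theorem 2.1]{LP} then showed that on a polyhedral cone it is enough for the family to be bounded and equicontinuous. Theirs is the only earlier proof that we know in this generality. It attaches a partial joint spectral radius to each part of the cone, puts a preorder on the parts, shows that limiting directions of growing orbits lie in strictly lower parts, and concludes by induction along the preorder, using the equicontinuity of compositions.

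In Section \ref{sec:BW} we prove their theorem in full without any of these steps. The idea is to run time backward. If a bounded sequence of nonnegative vectors has constant support, then its first term dominates a fixed positive multiple of every later term. Along a backward orbit, the first term is also the image of every later term, so we get lower bounds for spectral radii at once. In Section \ref{sec:sharp} we use the same orbit to sharpen the formula.

The individual tools are familiar. Condition $\mathsf{G}$, the bound \eqref{eq:lower} below, and the finiteness of the number of faces are all used in \cite{LP}, and looking for a return along a single orbit is in the spirit of \cite{Elsner}. Rescaling an orbit at its largest point is a standard way to produce bounded orbits of linear systems (compare \cite{SS}). For finite sets of matrices, bounded backward orbits are also implicit in the invariant bodies of Dranishnikov, Konyagin, and Protasov \cite{Protasov}. What we add is the observation that one such orbit suffices to prove the nonlinear theorem.

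\section{Preliminaries} \label{sec:prelim}

Let $X$ be a finite dimensional real normed space. A \emph{closed cone} is a closed convex set $K \subset X$ with $tK \subseteq K$ for all $t > 0$ and $K \cap (-K) = \{0\}$. We write $x \ge y$ when $x - y \in K$. A map $f: K \to K$ is \emph{order-preserving} if $x \ge y$ implies $f(x) \ge f(y)$, and \emph{homogeneous} if $f(tx) = tf(x)$ for all $t > 0$ and $x \in K$. Homogeneity forces $f(0) = 0$. Throughout, cones are nonzero and families of maps are nonempty.

For homogeneous $f$, put $\|f\| := \sup\{\|f(x)\| : x \in K, \|x\| = 1\}$. A family $\A$ of such maps is \emph{bounded} if $\sup_{f \in \A} \|f\| < \infty$. It is \emph{equicontinuous} if $\sup_{f \in \A} \|f(y_k) - f(y)\| \to 0$ whenever $y_k \to y$ in $K$. Let $\A^m$ be the set of compositions of $m$ members of $\A$. The \emph{cone spectral radius} of a bounded map is $r(f) := \lim_{j \to \infty} \|f^j\|^{1/j}$, and the \emph{joint} and \emph{generalized spectral radii} of a bounded family are
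$$\hat{r}(\A) := \lim_{m \to \infty} \sup_{f \in \A^m} \|f\|^{1/m}, \qquad r(\A) := \limsup_{m \to \infty} \sup_{f \in \A^m} r(f)^{1/m}.$$
The two limits exist and are finite by Fekete's lemma, because $\|f \circ g\| \le \|f\| \|g\|$. Since $r(f) \le \|f\|$, we always have $r(\A) \le \hat{r}(\A)$. For $t > 0$, replacing $\A$ by $t\A := \{tf : f \in \A\}$ multiplies both radii by $t$. Boundedness, equicontinuity, and the radii do not depend on the choice of norm on $X$.

A closed cone is \emph{polyhedral} if it has finitely many extreme rays. By the theorems of Minkowski and Weyl \cite[Theorems 18.5 and 19.1]{Rockafellar}, such a cone is the solution set of finitely many homogeneous linear inequalities $\phi_1(x) \ge 0, \ldots, \phi_d(x) \ge 0$. The linear map $(\phi_1, \ldots, \phi_d)$ has kernel $K \cap (-K) = \{0\}$. So when $K$ is polyhedral, we may and will assume that
$$X \subseteq \R^d, \qquad K = X \cap \R^d_{\ge 0}, \qquad \|\cdot\| = \|\cdot\|_\infty.$$
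The order is then entrywise. The \emph{support} of a vector is the set of positions of its nonzero entries.

Two facts are immediate in these coordinates. The first, known as \emph{condition $\mathsf{G}$}, is that for $0 < c < 1$,
\begin{equation} \label{eq:G}
y_k \to y \text{ in } K \quad \Longrightarrow \quad y_k \ge cy \text{ for all large } k.
\end{equation}
This holds on the support of $y$ by convergence, and off the support because $y_k \ge 0$. The second is that for a bounded, order-preserving, homogeneous map $g$ and $\beta > 0$,
\begin{equation} \label{eq:lower}
g(x) \ge \beta x \text{ for some } x \in K \setminus \{0\} \quad \Longrightarrow \quad r(g) \ge \beta.
\end{equation}
Indeed, iterating gives $g^j(x) \ge \beta^j x \ge 0$, so $\|g^j\| \ge \beta^j$ for all $j$.

\section{A Short Proof of the Berger-Wang Formula} \label{sec:BW}

\begin{theorem}[Lins and Peperko] \label{thm:main}
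Every bounded, equicontinuous family $\A$ of order-preserving, homogeneous maps on a closed polyhedral cone $K$ in a finite dimensional normed space satisfies
$$r(\A) = \hat{r}(\A).$$
\end{theorem}

The proof needs one lemma, in which the order plays no role. We call the sequence that it provides a \emph{backward orbit}.

\begin{lemma} \label{lem:backward}
Let $\A$ be a bounded, equicontinuous family of homogeneous maps on a closed cone $K$ in a finite dimensional normed space. If $\hat{r}(\A) = 1$, then there are $x_0, x_1, x_2, \ldots \in K$ such that for every $n \ge 0$,
$$0 < \|x_n\| \le 1 \quad \text{and} \quad x_n \in \cl \{f(x_{n+1}) : f \in \A\}.$$
\end{lemma}

\begin{proof}
Fix $k \ge 1$ and let $t_k := 1 + 1/k$. Consider orbits $y_0, y_1, \ldots$ which start at a unit vector of $K$ and apply a member of $t_k \A$ at each step. Since $\A$ is bounded, there is an $M$ such that $\|y_0\|, \ldots, \|y_k\| \le M$ on every such orbit. Since $\hat{r}(t_k \A) > 1$, some orbit eventually exceeds $M$ in norm. Let $N > k$ be the first time that it does so. Reverse and rescale this orbit by setting $x_{k,n} := y_{N-n}/\|y_N\|$ for $0 \le n \le k$. Then $\|x_{k,n}\| \le \|x_{k,0}\| = 1$, and there are $f_{k,n} \in \A$ with
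$$x_{k,n} = t_k f_{k,n}(x_{k,n+1}) \qquad (0 \le n < k).$$

By a diagonal argument, we can let $k \to \infty$ along a subsequence so that, for each $n$, the points $x_{k,n}$ converge to some $x_n \in K$. Then $\|x_n\| \le \|x_0\| = 1$ and $f_{k,n}(x_{k,n+1}) \to x_n$. Equicontinuity at $x_{n+1}$ gives $f_{k,n}(x_{n+1}) \to x_n$, so $x_n$ lies in the stated closure. Finally, no $x_n$ is zero, since $x_{n+1} = 0$ would imply $x_n = \cdots = x_0 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0 \le r(\A) \le \hat{r}(\A)$, we may assume that $\hat{r}(\A) > 0$, and after scaling that $\hat{r}(\A) = 1$. It is enough to show that $r(\A) \ge c$ for each $c \in (0,1)$. Take $(x_n)$ from Lemma \ref{lem:backward}. By \eqref{eq:G}, there are $f_n \in \A$ with $f_n(x_{n+1}) \ge c x_n$. Hence, for $m < n$, the map $g_{m,n} := f_m \circ \cdots \circ f_{n-1} \in \A^{n-m}$ satisfies
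\begin{equation} \label{eq:chain}
g_{m,n}(x_n) \ge c^{n-m} x_m.
\end{equation}

There are only finitely many supports, so we can fix $m$ such that $x_n$ has the same support as $x_m$ for infinitely many $n > m$. Let $\epsilon$ be the smallest positive entry of $x_m$. For these $n$ we have $x_m \ge \epsilon x_n$, because the entries of $x_n$ are at most $1$. Now \eqref{eq:chain} and \eqref{eq:lower} give
$$r(g_{m,n})^{1/(n-m)} \ge c \, \epsilon^{1/(n-m)}.$$
Letting $n \to \infty$ through these indices yields $r(\A) \ge c$.
\end{proof}

\begin{remark}
The direction of time matters. Along a forward orbit, the same argument would need $x_n \ge \epsilon x_m$ for a fixed $m$ and infinitely many $n$. This already fails for the orbit $x_n = (1, 2^{-n})$ of a diagonal matrix. Along a backward orbit we need $x_m \ge \epsilon x_n$, and entries of $x_n$ that tend to zero only help.
\end{remark}

\section{A Sharper Formula} \label{sec:sharp}

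A more careful choice of $m$ lets us take $\epsilon$ close to $1$, and then there is no need to take roots. For linear systems, an improvement of this kind appears in \cite[Section 8.1]{CGP}.

\begin{theorem} \label{thm:sharp}
Let $K$ and $\A$ be as in Theorem \ref{thm:main}. If $\hat{r}(\A) = 1$, then
$$\limsup_{m \to \infty} \sup_{f \in \A^m} r(f) = 1.$$
\end{theorem}

\begin{proof}
If $f \in \A^m$, then $f^j \in \A^{mj}$ for all $j$, so $r(f) \le \hat{r}(\A)^m = 1$.

For the lower bound, fix $b \in (0,1)$ and take $(x_n)$ from Lemma \ref{lem:backward}. Choose an infinite set $S$ of indices along which each entry of $x_n$ is monotone. If $m \in S$ is large enough, then $x_m \ge b x_n$ for all $n > m$ in $S$. This is clear for the nonincreasing entries, and each nondecreasing entry is eventually at least $b$ times its finite limit. For each such $n$, apply \eqref{eq:chain} with $c = b^{1/(n-m)}$ to get $g \in \A^{n-m}$ with
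$$g(x_n) \ge b x_m \ge b^2 x_n.$$
Then $r(g) \ge b^2$ by \eqref{eq:lower}. Since $n - m$ can be arbitrarily large and $b$ arbitrarily close to $1$, the result follows.
\end{proof}

\end{document}
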